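# Degree Distribution of Competition-Induced Graphs in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Borgs, Chayes, D'Souza and Kleinberg showed that a trade-off between connection cost and hop distance produces a power law with an exponential cutoff, provided that the vertices lie on a line and connect only towards the root. We show that this persists in every dimension $d\ge2$, with no constraint on the direction of attachment. For every weight $\alpha=1/A\le1$ on the connection cost, the degree distribution converges almost surely and has an exponential tail on the scale $A$. For large $A$, the proportion of vertices with $k$ children is of order $1/(k^2\log A)$ throughout $1\le k\le A$. For $k=o(A)$ we find its exact asymptotics in terms of the typical Poisson–Voronoi cell. The exponent and the leading constant of the power law do not depend on the dimension.

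## 1 Introduction

### 1.1 Network growth by optimization

Power-law degrees are usually explained by postulating preferential attachment [1]. Fabrikant, Koutsoupias and Papadimitriou [5] proposed optimization instead: random points of the plane arrive in turn, and each balances the length of its edge against the hop distance from its parent to the root. In that model, however, almost all vertices are leaves in the relevant range of parameters [2].

Berger, Borgs, Chayes, D'Souza and Kleinberg [3] obtained a nondegenerate power law by charging an edge for the number of vertices it passes over. They set up the competition model in arbitrary dimension and solved it under two restrictions: the points lie in an interval, and each attaches to its left. Their *border toll optimization process* (BTOP) is then exactly a preferential attachment process with a fertility threshold and a cutoff. The same authors developed this one-dimensional model further in [4]. A later optimization model [10] uses birth time in place of hop distance, so that the graph does not feed back into the cost.

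The solution in [3] depends on the order of the line and on the one-sided rule, which together make different subtrees evolve independently. This leaves open whether competition alone produces the power law. We show that it does. We know of no earlier analysis of the process in dimension two or more.

### 1.2 Overview of the model and the result

In the BTOP, the toll for connecting to $j$ is the number of eligible vertices that are nearer to the new point than $j$ is. We use this description in higher dimensions, with all vertices eligible. Such rank-based distances also appear in [9].

**Definition (BTOP in dimension $d$).** Let $x_0,x_1,\dots$ be independent uniform points of the flat torus $\mathbb R^d/\mathbb Z^d$. Vertex $0$ is the root, and $h_j$ is the hop distance from $j$ to the root. Vertex $t$ attaches to the vertex $j<t$ that minimizes
$$\alpha\,\#\{i<t:\|x_i-x_t\|<\|x_j-x_t\|\}+h_j .$$
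Ties go to the nearest vertex.

Let $V$ be the volume of the typical cell of a unit-intensity Poisson–Voronoi tessellation of $\mathbb R^d$. Let $Z_{k+1}$ be an independent Gamma$(k+1,1)$ variable, and set
$$\pi_k=\mathbb E\,\frac{V}{(V+Z_{k+1})^2}.$$

**Theorem 1.** *Let $d\ge2$, $0<\alpha\le1$ and $A=1/\alpha$. Let $N_k(t)$ be the number of vertices with exactly $k$ children at time $t$. Except for $c_\alpha>0$, all constants below depend only on $d$.*

1. *There are numbers $q_k$ with $\sum q_k=\sum kq_k=1$ such that $N_k(t)/t\to q_k$ almost surely for every $k\ge0$.*

2. *The tails $Q_k=\sum_{j\ge k}q_j$ satisfy*
$$c_\alpha4^{-k/A}\le Q_k\le Ck^{-1}e^{-ck/A}\qquad(k\ge1).$$

3. *If $A\ge A_0$ and $1\le k\le A$, then*
$$\frac{c}{k^2\log A}\le q_k\le\frac{C}{k^2\log A},\qquad q_k=\frac{\pi_k}{\log A}\Big(1+O\Big(\frac kA+\frac{\log\log A}{\log A}\Big)\Big).$$
*Moreover $\pi_k=k^{-2}(1+O(1/k))$.*

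4. *If $k\to\infty$ and $k/A\to0$, then $q_k\sim1/(k^2\log A)$ and $Q_{k+1}/q_k\sim k$.*

The proportion of arrivals that choose a parent with exactly $k$ children is $Q_{k+1}$. Thus $Q_{k+1}/q_k$ is the effective attractiveness of such a vertex (compare [6]), and part 4 says that it is asymptotically linear.

For integer $A$, the formulas of [3] give the proportion $1/\big((k+1)(k+2)H_A\big)$ for $1\le k<A$, where $H_A$ is the harmonic number. This agrees with part 3: a one-sided cell on the line has exponential length, and then $\pi_k=1/((k+1)(k+2))$. We do not treat the two-sided process on the line, since Lemma 5 needs $d\ge2$.

The urn and branching structure used in [3] is not available here, and an edge can be long whenever it saves enough hops. We first show that a long edge forces a still longer edge in its past, which makes the process local. We then construct an event that erases the memory of the hop distances, and this gives convergence. Finally, we show that for large $A$ successive levels of the tree live on widely separated scales. A vertex is then infertile until a sharply defined time, after which it collects the arrivals in a fixed Voronoi cell. Passing from local determination to a law of large numbers is the stabilization method [11], which was applied to degrees in the on-line nearest-neighbour graph in [7].

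## 2 Basic Properties of the Process

### 2.1 Notation

Scale the metric so that a small ball of radius $r$ has volume $r^d$. Every ball of radius $r$ at most the diameter then has volume between $cr^d$ and $r^d$. Constants $c,C$ depend only on $d$ unless stated otherwise.

We work in continuous time. The root is placed uniformly and born at time $0$. The other vertices are the points $(z,s)$ of a unit Poisson process $\Pi$ in space-time. The map $(z,s)\mapsto(u^{1/d}z,s/u)$ changes only the size of the torus, so we allow tori of any size and rescale freely. By Mecke's formula [8], expected sums over vertices are computed by inserting one *distinguished* vertex into $\Pi$.

The *level* $h(y)$ is the hop distance from $y$ to the root. The *rank* of $y$ from a site $(z,s)$ is the number of vertices born before $s$ that are strictly nearer to $z$ than $y$ is. Let $\varphi(z,s)$ be the minimal cost at this site. If $z$ is a vertex born at time $s$ and $y$ is older, then
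$$h(z)\le1+\varphi(z,s)\le1+h(y)+\alpha\operatorname{rank}(y).\tag{1}$$
In particular, $h(z)\le h(y)+1$ if the rank is less than $A$.

Put $\ell(s)=(A/s)^{1/d}$. If $z$ is born at time $s$ and has parent $p(z)$, put
$$\lambda(z)=\big(\|z-p(z)\|/\ell(s)\big)^d.$$
The *time-$s$ ancestor* of a vertex is the youngest vertex born by time $s$ on its path to the root, possibly the vertex itself.

### 2.2 Fair regions

A set $\Gamma$ of sites is *$n$-fair* if
$$\big|\Pi(B\times I)-|B||I|\big|\le\max(|B||I|,n)^{2/3}\tag{2}$$
whenever $B$ is a ball, $B\times\{s\}\subset\Gamma$, and $I\subset(0,s]$ is an interval. We always take $n$ larger than a large constant.

Fairness is tested on $\Pi$ without the root and the distinguished vertex. With those two included, each such cylinder $B\times I$ holds at most $2\max(|B||I|,n)$ vertices. It holds at least $|B||I|/2$ vertices if $|B||I|\ge n$.

Define the tube
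$$\Gamma_M(x,t)=\{(z,s):2^{-M}t\le s\le t,\ \|z-x\|\le M\ell(s)\}.$$
If $(z,s)\in\Gamma_M(x,t)$, then $\Gamma_{M'}(z,s)\subset\Gamma_{M+M'}(x,t)$. Fix a large constant $M_*$. Let $M(x,t)$ be the least integer $M\ge\max(A,M_*)$ such that $\Gamma_{M'}(x,t)$ is $(\log M')^6$-fair for all real $M'\ge M$.

**Lemma 2.** *For $M\ge\max(A,M_*)$, the tube $\Gamma_{M+1}(x,t)$ fails to be $(\log M)^6$-fair with probability at most $Ce^{-c\log^2M}$. Hence $\mathbb P(M(x,t)>M)\le Ce^{-c\log^2M}$ for $M\ge2A$.*

*Proof.* The cylinders concerned lie in $O(M)$ boxes $B(x,2(M+1)\ell(s))\times(0,s]$ with $s=2^{-j}t$. Each box has measure at most $M^C$. Round centres, radii and endpoints to a grid in each box. Every cylinder is then sandwiched between two members of a family of $M^C$ cylinders, with measures differing by at most $1$.

With $m=\max(|B||I|,n)$, a Poisson count deviates from its mean by $m^{2/3}/2$ with probability at most $2e^{-cm^{1/3}}$. A union bound finishes the proof. ∎

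**Lemma 3.** *Let $z_1,\dots,z_m$ be distinct vertices with monotone birth times in $[s/2,s]$ and consecutive distances at most $r$, where $sr^d\ge1$. If every $B(z_i,2nr)\times\{s\}$ is $n$-fair, then $m\le Cn^{d+1}sr^d$.*

*Proof.* Cut $[s/2,s]$ into $\lceil s(2nr)^d\rceil$ equal intervals. If one contained more than $2n$ of the birth times, then $\lfloor2n\rfloor+1$ consecutive vertices would lie in a cylinder of radius $2nr$ and measure at most $1$. This contradicts fairness. ∎

**Lemma 4.** *Let $y$ be born by time $s$ within $L\ell(s)$ of $x$. Let $t\ge2s$, and let $m\ge1$ be an integer. Suppose that $\{(z,u):s\le u\le t,\ \|z-x\|\le C(L+nm)\ell(u)\}$ is $n$-fair. Then, with $\nu=1+\alpha n$,*
$$\varphi(x,t)\le h(y)+C\big(L^dm^{1-d}+\nu m^2+\nu\log(t/s)\big).$$

*Proof.* Divide a geodesic from $y$ to $x$ into $m$ equal parts, and do the same with $(s,2s)$. Choose a vertex $w_i$ born in the $i$th time slot, within $C(nm/s)^{1/d}$ of the end of the $i$th part. Fairness provides one unless this ball is the whole torus, in which case we take the root.

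Each step of $y,w_1,\dots,w_m$ has rank at most $C(AL^d/m^d+nm)$. By (1),
$$h(w_m)\le h(y)+C(L^dm^{1-d}+\nu m^2).$$

Continue in the same way with a vertex born in $(2^is,2^{i+1}s)$ within $C(n/(2^is))^{1/d}$ of $x$, for each $i\ge1$ with $2^{i+1}s\le t$. End at the site $(x,t)$. The first of these steps has rank at most $Cnm$, and the others have rank at most $Cn$. ∎

### 2.3 Edges are short

**Lemma 5.** *There is $K=K(d)$ with the following property. Let $\nu=1+\alpha n$, $\lambda\ge(K\nu)^{4d}$ and $M=(A\lambda n)^K$. Let $z$ be born at time $t$, with $\lambda(z)\ge\lambda$. If $\Gamma_M(z,t)$ is $n$-fair, then it contains a vertex $z'$ with $\lambda(z')\ge2\lambda$.*

*Proof.* Suppose not. Let $y_j$ be the ancestor of $z$ at time $t_j=2^{-j}t$, and put
$$L_j=\|y_j-z\|/\ell(t_j),\qquad g_j=h(z)-h(y_j).$$
As long as the ancestral line stays in $\Gamma_{M/2}(z,t)$, we have
$$L_j\le2^{-1/d}L_{j-1}+(2\lambda)^{1/d}(g_j-g_{j-1}),$$
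and Lemma 3 gives $g_j-g_{j-1}\le C\lambda An^{d+1}$. Hence $L_j\le L_*:=C\lambda^2An^{d+1}$, and the same bound applies to the intermediate vertices. For large $K$, the line therefore cannot leave this tube sideways. So these estimates hold for all $j\le M/2$. Summing the recursion gives
$$L_1+\dots+L_j\le C\lambda^{1/d}g_j.\tag{3}$$

By fairness, the parent of $z$ has rank at least $c\lambda A$. Thus $\varphi(z,t)\ge h(z)-1+c\lambda$. Compare this with Lemma 4, applied to $y_j$ with $m=\lceil\lambda^{1/4}\rceil$. Since $d\ge2$ and $\nu m^2\le C\lambda^{5/8}$, we get
$$C_1L_j^d/m\ge c_1\lambda+g_j-C_1\nu j\qquad(1\le j\le M/2).\tag{4}$$

We show by induction that $g_j\ge2C_1\nu j$. Suppose this holds for all smaller indices. For $1\le i\le j$, monotonicity of $g$ gives
$$g_i-C_1\nu i\ge-C_1\nu\ge-c_1\lambda/2.$$
So $L_i^d\ge cm\lambda$ by (4). Now (3) yields $g_j\ge cm^{1/d}j\ge cK\nu j$, which closes the induction for large $K$.

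It follows from (4) that $L_j^d\ge j$. At $j=\lfloor M/2\rfloor$ this contradicts $L_j\le L_*$. ∎

**Proposition 6.** *If $M\ge M(x,t)$, every vertex $z\in\Gamma_M(x,t)$ satisfies*
$$\lambda(z)\le C(1+\alpha\log^6M)^{5d}.$$

*Proof.* Suppose that $\lambda(z)\ge\lambda_0:=C_0(1+\alpha\log^6M)^{5d}$. Put $\lambda_i=2^i\lambda_0$, $M_{-1}=M$, $M_i=(M\lambda_i)^{2K}$ and $n_i=\log^6M_i$. Since $A\le M$, for large $C_0$ we have
$$M_{i-1}+(A\lambda_in_i)^K\le M_i,\qquad1+\alpha n_i\le C\lambda_i^{1/(5d)}\log^6\lambda_i\le\lambda_i^{1/(4d)}/K.$$
By Lemma 5 and induction, $\Gamma_{M_{i-1}}(x,t)$ contains a vertex with $\lambda(\cdot)\ge\lambda_i$ for every $i$. This is impossible, because finitely many vertices are born by time $t$. ∎

**Corollary 7.** *Let $M\ge M(x,t)$, and let $z$ be a vertex born by time $t$.*

*(i) If $2^{-M}t\le s\le t$ and $\|z-x\|\le M\ell(s)$, then the time-$s$ ancestor of $z$ is within $CA(\log M)^C\ell(s)$ of $z$.*

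*(ii) If $\|z-x\|\le M\ell(t)$, then $h(z)\ge\varphi(x,t)-C(A\log M)^C$.*

*Proof.* (i) During $(2^is,2^{i+1}s]\cap(0,t]$, the ball $B(x,M^3\ell(s))$ lies in $\Gamma_{2^{i+1}M^3}(x,t)$. Apply Proposition 6 and Lemma 3 while the ancestral line stays in the concentric ball of half the radius. During this period the line moves at most
$$CA(i+\log M)^C2^{-i/d}\ell(s).$$
The sum over $i$ is at most $CA(\log M)^C\ell(s)\le M^2\ell(s)$, so the line never leaves the smaller ball.

(ii) Use (i) with $s=t/M^d$, and apply Lemma 4 with $m=1$ to the time-$s$ ancestor. ∎

## 3 Convergence of the Degree Distribution

### 3.1 Overview

Short edges alone do not make degrees local, because differences of level can be inherited from the distant past. We therefore construct an event on which the tree near a given point starts afresh from one vertex. In this section $\alpha$ is fixed, and constants may depend on it.

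### 3.2 Regeneration

Place the reference site at $(0,1)$. For large $S$, put
$$\rho=S^{-2d},\qquad\tau=S\rho^{-d},\qquad\Omega=B(0,3\rho),\qquad a=\lceil A\rceil,\qquad\kappa=2d^2+d+2.$$
Let $\mathcal R$ be the intersection of the following events.

- **(R1)** $M(0,1)\le S$. The points born by time $1$ in $B(0,2S)$ have norms that exceed $40\rho$ and differ pairwise by more than $40\rho$.
- **(R2)** During $(1,2]$, the ball $B(0,2S)$ receives exactly $a$ points $z_1,\dots,z_a$, in this order. Here $\|z_1\|<\rho/2$, and the other norms lie in $(10\rho,11\rho)$. During $(2,\tau]$, the set $B(0,2S)\setminus\Omega$ receives no point.
- **(R3)** For all $s\ge2$, inequality (2) holds with $n=\log^6(Ss)$ for all balls $B\subset\Omega$ and intervals $I\subset(2,s]$.
- **(R4)** $M(0,2^i)\le i+\exp(S^\kappa)$ for all $i\ge0$.

These conditions involve only $\Pi$, so they also make sense on $\mathbb R^d$.

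**Lemma 8.** *On $\mathbb R^d$, we have $\mathbb P(\mathcal R)>0$ for large $S$.*

*Proof.* The first three events are independent. Lemma 2 and its proof show that (R1) and (R3) have probability tending to $1$. For (R1) we also use that the expected number of offending points and pairs is $O(S^{2d-1}\rho)$.

The probability of (R2) is at least $(c\rho^d)^ae^{-(2S)^d\tau}/a!\ge\exp(-S^\kappa)$. By Lemma 2, (R4) fails with probability at most $C\exp(-cS^{2\kappa})$, which is much smaller. ∎

The *autonomous tree* is grown by the same rule from the vertices of $\Omega$ alone. Its root is $z_1$, to which we assign the level $h(z_1)$. Its edges do not depend on this value.

**Lemma 9.** *Let $S$ and the torus be large, with the root outside $B(0,2S)$. Suppose that the conditions of $\mathcal R$ hold up to time $t=2^j\ge\tau$. Then every vertex other than $z_1$ born in $B(0,\rho)$ by time $t$ has the same parent in the true and autonomous trees. A distinguished vertex born in $\Omega$ after $\tau$ is allowed.*

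*Proof.* Write $\varphi_0=\varphi(0,1)$. Let $\Delta(s)$ denote quantities of the form $C\log^C(Ss)$, with constants independent of $S$.

*Step 1: levels are bounded below.* Let $z\in B(0,1)$ be born at time $s\in(2^{i-1},2^i]$, where $1\le i\le j$. By (R4) and Corollary 7(i) at $(0,2^i)$, its time-$1$ ancestor is within $(Ss)^C$ of $0$. By (R1) and Corollary 7(ii) at $(0,1)$,
$$h(p(z))\ge\varphi_0-\Delta(s).\tag{5}$$

*Step 2: the trees agree until $\tau$.* Let $y_0$ be the optimal vertex for the site $(0,1)$. A vertex at distance $r\ge S$ costs at least $cr^d+\varphi_0-C\log^Cr>\varphi_0$ at this site. So $y_0\in B(0,S)$.

Consider an arrival in $B(0,11\rho)$ during $(1,\tau]$ that has $i$ predecessors in this ball. By (R1) and (R2), it sees the old vertices of $B(0,S)$ in the same order as $(0,1)$ does, with every rank increased by $i$. The best of them is therefore $y_0$, at cost $\varphi_0+\alpha i$. By (5), a parent outside $B(0,S)$ would cost at least
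$$\alpha i+cS^d+\varphi_0-\Delta(\tau),$$
which is more. So the parent is $y_0$ or a predecessor. In particular, $h(z_1)\le\varphi_0+1$, and $z_2,\dots,z_a$ have level at least $h(z_1)$.

For an arrival during $(2,\tau]$, all predecessors in $\Omega$ are nearer than $z_2,\dots,z_a$. The cost of $z_1$ is at most $\alpha(i-a)+\varphi_0+1\le\varphi_0+\alpha i$. Thus $z_1$ is preferred to $y_0,z_2,\dots,z_a$, and the arrival chooses as in the autonomous tree.

*Step 3: later edges are short in both trees.* Let $z\in B(0,2\rho)$ be born at time $s>\tau$, and put $s_0=\rho^{-d}\log^7S$. By (R3) and Step 2, all vertices born in $\Omega$ by time $s_0$ have level at most $h(z_1)+C\log^7S$.

For $u=s_0,2s_0,4s_0,\ldots\le s$, choose a vertex born in $(u/2,u)$ within $(2\log^6(Su)/u)^{1/d}$ of $z$. These radii are $o(\rho)$ as $S\to\infty$. So (R3) provides the vertices and bounds the rank of each step by $\Delta(s)$. By (1), $\varphi(z,s)\le\varphi_0+\Delta(s)$ in both trees.

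The bound (5) also holds in the autonomous tree, where all levels are at least $h(z_1)$. Hence in both trees the parent of $z$ has rank at most $\Delta(s)$. By (R3), it lies within $r(s)=(\Delta(s)/s)^{1/d}=o(\rho)$ of $z$.

*Step 4: disagreement cannot reach the centre.* Call a vertex of $\Omega\setminus\{z_1\}$ *faulty* if its parent or level differs between the trees. All faulty vertices are born after $\tau$. By Step 3, a faulty vertex born at time $s$ in $B(0,2\rho)$ has an older faulty vertex within $r(s)$. Otherwise both trees would minimize the same costs over the same candidates.

A faulty vertex in $B(0,\rho)$ would thus start a chain that leaves $B(0,2\rho)$. Lemma 3 applies, because its proof uses only cylinders covered by (R3). It bounds the length of the chain up to its exit by
$$\sum_{i\ge0}\Delta(2^i\tau)(2^i\tau)^{-1/d}\le C\rho S^{-1/d}\log^CS<\rho,$$
a contradiction. ∎

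### 3.3 Concentration and return to discrete time

Fix $S$ as in Lemmas 8 and 9, and fix $\eta>0$. Consider a distinguished vertex $y=(x,s)$ with $s$ uniform in $(0,t)$. Choose $M_1\ge\log_2(1/\eta)$ with $\mathbb P(M(x,t)>M_1)\le\eta$.

Suppose that $s\ge\eta t$ and $M(x,t)\le M_1$. By Proposition 6, a child of $y$ born by time $t$ at distance $r\ell(t)$ satisfies $\eta r^d\le C\log^C\max(r,M_1)$. So $r\le r_1$ for some $r_1$ independent of $t$.

Let $\mathcal R_j$ be the event $\mathcal R$ rescaled to the reference site $(x,2^{-j}t)$. Choose $J_0$ so that, for $j\ge J_0$, the rescaled ball $B(0,\rho)$ contains $B(x,r_1\ell(t))$ and the rescaled time $\tau$ precedes $\eta t$.

On $\mathbb R^d$, the map $(z,u)\mapsto(2^{1/d}z,u/2)$ preserves the law of $\Pi$. It is mixing, since its iterates move any compact subset of $\mathbb R^d\times(0,\infty)$ off itself. By Lemma 8, there is therefore a $J$ with
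$$\mathbb P\Big(\bigcup_{J_0\le j\le J}\mathcal R_j\Big)\ge1-\eta.$$

Define an event $E(y)$ by requiring that $s\ge\eta t$, that $M(x,t)\le M_1$, and that one of these $\mathcal R_j$ occurs. In this definition, omit all conditions on times after $t$ and on tubes with parameter above a large integer $L$. Let $F(y)$ indicate that $E(y)$ occurs and that, for the least such $j$, the vertex $y$ has $k$ children within $r_1\ell(t)$ in the autonomous tree at time $t$.

Both $E(y)$ and $F(y)$ depend only on points within $O(t^{-1/d})$ of $x$. For large $t$ their laws do not depend on $t$, and $\mathbb P(E(y))\ge1-3\eta$. By Lemma 9, $F(y)$ correctly indicates whether $y$ has $k$ children unless one of the following holds:

- $E(y)$ fails;
- $y$ is within $O(t^{-1/d})$ of the root;
- $M(x,2^{-j}t)>L$ for some $0\le j\le J$.

Suppose an indicator attached to each vertex has range $(v/t)^{1/d}$, with $v\ge1$. Dividing the torus into cubes of about that side shows that the sum of the indicators has variance $O(tv)$. Along $t=(1+\eta)^i$, Chebyshev's inequality and Borel–Cantelli then show that the sum is almost surely within $o(t)$ of its mean, provided $v=t^{o(1)}$.

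This applies to $F$ and $E$. It also applies to the event that one of the tests in Lemma 2 with integer $M\in[L,\sqrt{\log t}]$ fails at some $(x,2^{-j}t)$, $j\le J$. That event has probability at most $\eta$ for large $L$. The expected number of vertices that fail a test with larger $M$, or are near the root, is $O(te^{-c(\log\log t)^2})$. By Markov's inequality and Borel–Cantelli, their number is $o(t)$ along the same sequence.

Each arrival changes $N_k$ by at most $2$. So almost surely all limit points of $N_k(t)/t$ lie within $C\eta$ of the constant $\mathbb EF(y)$. Letting $\eta\to0$ gives a deterministic limit $q_k$.

The convergence also holds in $L^1$, since $N_k(t)$ is at most one plus a Poisson$(t)$ variable. The number of vertices at time $t$ is almost surely $t+o(t)$, so the discrete process has the same limit. The two normalizations in part 1 are proved next.

## 4 The Exponential Cutoff

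### 4.1 Upper bound

Constants again depend only on $d$.

**Lemma 10.** *A vertex has at most $CA$ children at distances in $[r,2r)$.*

*Proof.* Cover the shell by $C$ sets of diameter less than $r$. Suppose that one contains more than $\lceil A\rceil$ children. The youngest of them sees at least $\lceil A\rceil$ siblings nearer than its parent. The nearest sibling then costs no more than the parent and would have been chosen. ∎

By Proposition 6 and Lemma 2, a distinguished vertex $y$ satisfies $\mathbb P(\lambda(y)>u)\le Ce^{-cu^c}$, uniformly in $A$ and in its birth time. The expected number of edges at time $t$ that are longer than $2^j\ell(t)$ is therefore
$$\int_0^t\mathbb P\big(\lambda(x,s)>2^{jd}s/t\big)\,ds\le Ct2^{-jd}.$$

Let $k\ge C_2A$ with $C_2$ large. By Lemma 10, a vertex with at least $k$ children has either $k/3$ of them within $\ell(t)$, or $k/3$ of them beyond $2^j\ell(t)$, where $j=\lfloor ck/A\rfloor$. So the expected number of such non-root vertices is at most
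$$t\,\mathbb P(\mathrm{Poisson}(A)\ge k/3)+Ct2^{-jd}/k\le Ctk^{-1}e^{-ck/A}.$$
For $k<C_2A$ the same bound follows by counting edges.

The root has expected degree $O(A\log t)$ by Lemma 10. Uniform integrability now gives $\sum q_k=\sum kq_k=1$, together with the upper bound in part 2.

### 4.2 Lower bound

Work first on $\mathbb R^d$, and fix a location $z$. Count the arrivals from which $z$ has rank less than $A$. Their expected number in each period $(2^i,2^{i+1}]$ is
$$\int_{2^i}^{2^{i+1}}\!\!\int_0^\infty\mathbb P(\mathrm{Poisson}(uv)<A)\,dv\,du=\lceil A\rceil\log2.$$
By the ergodic theorem, their number in $(1,2^j]$ is almost surely asymptotic to $\lceil A\rceil j\log2$. A first-moment bound shows that only finitely many of those born after time $1$ lie outside $B(z,\rho/2)$. By Mecke's formula, these statements hold simultaneously for all points $z$ of $\Pi$.

Hence, for large $j$, with probability at least $\mathbb P(\mathcal R)/2$ the event $\mathcal R$ occurs and $z_1$ has at least $Aj/2$ autonomous children in $B(0,\rho)$ by time $2^j$. On a large enough torus, the corresponding event up to time $2^j$ has probability at least $\mathbb P(\mathcal R)/3$, because Lemma 2 controls the nonlocal conditions uniformly. By Lemma 9, these vertices are true children of $z_1$.

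Rescale the reference site to $(x,2^{-j}t)$ and integrate over $x$. A given vertex plays the role of $z_1$ for a set of $x$ of volume at most $2^j/t$. So $Q_{\lceil Aj/2\rceil}\ge2^{-j}\mathbb P(\mathcal R)/3$ for large $j$. Taking $j=\lceil2k/A\rceil$ and using monotonicity completes part 2.

## 5 Power Law Below the Cutoff

### 5.1 Notation

From now on $A$ is large. Let $y=(x,s)$ be a distinguished vertex with $s\in[1,2]$, on a torus that is sufficiently large given $A$. Put
$$t_+=A^7,\qquad J=A^{3d},\qquad u_0=2^{-J},\qquad M=A^{3d+1},$$
$$n=\log^6M,\qquad\varepsilon=(2n/A)^{1/d},\qquad\delta=A^{-1/(8d)}.$$
Let $\theta(r)=A/r^d$ be the inverse of $\ell$.

Let $\mathcal G$ be the event that $M(x,t_+)\le2A$ and that no vertex other than $y$ is born by time $A$ in $B(x,\ell(A^6))$. Then $\mathbb P(\mathcal G^c)\le2A^{-4}$.

Through Section 5.3 we assume $\mathcal G$ and consider only vertices born by $t_+$. Two facts hold for $u_0\le u\le t_+$.

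**(E)** There is a constant $b\ge1$ such that, if $z$ is born at time $u$ and $\|z-p(z)\|\ge\|z-x\|$, then $\|z-p(z)\|\le b\ell(u)$.

Indeed, if the edge has length $r\ell(u)$, Proposition 6 gives $r^d\le C(1+\alpha\log^6\max(M,r))^{5d}$.

**(F)** If a vertex of level at most $j$ is born by time $u/2$ within $\ell(u)/2$ of $x$, then a vertex of level at most $j+1$ is born before $u$ within $\varepsilon\ell(u)$ of $x$.

Indeed, fairness gives a vertex in $B(x,\varepsilon\ell(u))\times(u/2,u)$, from which the first vertex has rank less than $A$.

### 5.2 Separation of levels

Let $w_j$ be the vertex of level at most $j$ nearest to $x$. Put $\rho_j=\min(\|w_j-x\|,\ell(u_0))$, and put $\rho_j=\ell(u_0)$ for $j<0$.

**Lemma 11.** *Suppose that $\rho_j\le\ell(1/A)$ and $\rho_{j-1}\ge\ell(t_+)$.*

*(i) We have $\rho_j\le2\varepsilon\rho_{j-1}$, and $w_j$ is born before $C\theta(\rho_{j-1})$.*

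*(ii) If $\rho_{j-1}>\ell(s)/2$ and $s\le u\le t_+$, then some vertex of level at most $j$, born before $u$, lies within $\max(\rho_j,C\varepsilon\ell(u))$ of $x$.*

*Proof.* If $\rho_i\le\rho_{i-1}/2$, then $w_i$ is the root or has an edge of length at least $\rho_{i-1}/2$. By (E), it is born before $C\theta(\rho_{i-1})$. Applying (F) with $u=\theta(2\rho_i)$, we find a constant $\gamma\in(0,1/2)$ such that
$$\ell(t_+)\le\rho_i\le\gamma\rho_{i-1}\quad\Longrightarrow\quad\rho_{i+1}\le2\varepsilon\rho_i.\tag{6}$$
Since $2\varepsilon<\gamma$, separation propagates once it starts. We now show that it starts early enough.

Let $j_0$ be the least index with $\rho_{j_0}<\ell(u_0)$. By Corollary 7(i), the time-$u_0$ ancestor of $w_{j_0}$ is within $A^2\ell(u_0)$ of $x$. By (1) and fairness, there is a vertex of level at most $j_0+CA^{2d}$ in $B(x,\varepsilon\ell(2u_0))\times(u_0,2u_0)$.

Now iterate (F), each time multiplying $u$ by $(2\varepsilon)^{-d}\in[\sqrt A,A]$. After $O(J/\log A)$ steps we reach a vertex of level at most $j_0+o(J)$ within $\ell(A^{-2})$ of $x$.

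Thus $\rho_i$ falls from $\ell(u_0)$ to at most $\ell(A^{-2})$, a factor of at least $2^{cJ}$, in $o(J)$ steps. Some $j_1$ therefore satisfies $\rho_{j_1}\le\gamma\rho_{j_1-1}$ and $\rho_{j_1-1}>\ell(A^{-2})$.

The index $j$ in the statement is at least $j_1$. If $j=j_1$, then $\rho_j/\rho_{j-1}\le A^{-1/d}\le2\varepsilon$. If $j>j_1$, iterate (6). This proves (i).

For (ii), we may assume that $w_j$ is not born before $u$. Then $\rho_{j-1}\le C\ell(u)$ by (i), so (i) also applies to $j-1$. By (F), a vertex of level at most $j$ is born within $2\varepsilon\rho_{j-1}$ of $x$ before time $\theta(2\rho_{j-1})<s$. ∎

### 5.3 Fertility and Voronoi cells

Write $h=h(y)$, and put
$$\varrho=\rho_{h-1},\qquad T=\theta(\varrho),\qquad T_\pm=(1\pm\delta)T,\qquad U=B(x,\delta^2\varrho).$$
Let $\varrho(u)$ be the distance from $x$ to the nearest vertex of level less than $h$ born by time $u$. Define the stopping time
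$$\sigma=\inf\{u\ge s:u\ge(1+\delta)\theta(\varrho(u))\}.$$
Let $\mathcal C$ be the Voronoi cell of $y$ among the vertices of level at most $h$ born by $\sigma$. Both are defined whether or not $\mathcal G$ occurs. Every child of $y$ born after $\sigma$ lies in $\mathcal C$.

**Proposition 12.** *On $\mathcal G$ the following hold.*

*(i) $\varrho\le b\ell(s)$ and $\varrho\le2\varepsilon\rho_{h-2}$. Also $s<\sigma=T_+\le2A^6$.*

*(ii) All vertices born in $U$ during $(\delta^3T,T_-]$ have level $h$. Those born during $(T/4,T/2)$ already confine $\mathcal C$ to $B(x,C\varepsilon\varrho)$.*

*(iii) The vertex $y$ has no children by time $T_-$, and at most $Cn$ by time $\sigma$.*

*(iv) Every vertex born at a time $u\in(\sigma,t_+]$ in $\mathcal C\cap B(x,\ell(u)/2)$ attaches to $y$.*

*Proof.* By (E), $\varrho\le b\ell(s)$. Let $j$ be the least index with $\rho_j\le\ell(s)/2$. Lemma 11(ii) at $u=s$, together with (1), gives $h\le j+1$. Hence $\rho_{h-2}>\ell(s)/2$, and Lemma 11 applies to the index $h-1$.

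It gives $\varrho\le2\varepsilon\rho_{h-2}$, and shows that $w=w_{h-1}$ is born before $\min(C,C\varepsilon^dT)\le\min(A,\delta^3T)$. In particular $T\le A^6$, by the definition of $\mathcal G$. It also gives
$$\varrho(u)\le\max(\varrho,C\varepsilon\ell(u))\qquad(s\le u\le t_+).\tag{7}$$

*Before $T_-$.* From a vertex born in $U$ during $(\delta^3T,T_-]$, the rank of $w$ is at most
$$(1-\delta)(1+\delta^2)^dA+CA^{2/3}<A.$$
So this vertex has level at most $h$. By the definition of $\varrho$, its level is exactly $h$.

Fix a small constant $c_2$, and let $u\in[c_2T,T_-]$. Every ball of radius $r=C\varepsilon\varrho$ in $U$ contains a vertex of level $h$ born in $(u/2,u)$. If $\|z-x\|\ge r$, the open ball $B(z,\|z-x\|)$ contains such a ball, tangent to it at $x$. So $z$ is nearer to one of these vertices than to $y$. Taking $u=T/2$ proves (ii), once we know that $\sigma=T_+$.

*After $T_+$.* We claim that a vertex $z$ born in $U$ at a time $u\ge T_+$ has a parent of level at least $h$. Otherwise its edge has length at least $(1-\delta^2)\varrho$, and at most $b\varrho$ by (E). Since $\rho_{h-2}\ge\varrho/(2\varepsilon)$, the parent then has level exactly $h-1$.

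But $z$ has an older vertex of level $h$ within $2\delta^2\varrho$. The rank of that vertex is smaller than the rank of the parent by at least
$$(1+\delta)A\big((1-\delta^2)^d-(2\delta^2)^d\big)-CA^{2/3}\ge A.$$
It would have been preferred, which proves the claim.

Applied to $y$, the claim gives $s<T_+$. With (7) this yields $\sigma=T_+$, proving (i).

For a vertex as in (iv), $y$ has rank less than $A$. By the claim, its parent therefore has level exactly $h$. The claim also shows that no vertex of level $h$ is born in $U$ after $\sigma$. So $y$ is still the nearest one, and (iv) follows.

*Early children.* Suppose that a child $z$ of $y$ is born at time $u\le c_2T$. By (E), $\|z-x\|\le b\ell(u)$. By (7), a vertex of level less than $h$ lies within $c_2^{1/d}\ell(u)$ of $x$. Its rank from $z$ exceeds that of $y$ by at most
$$A\big((b+c_2^{1/d})^d-b^d\big)+CA^{2/3}<A,$$
if $c_2$ is small. So it is cheaper than $y$, a contradiction.

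A child born during $(c_2T,\sigma]$ lies in $B(x,C\varepsilon\varrho)$, by the confinement proved above. It has level $h+1$, so it is born after $T_-$. By fairness, this ball holds at most $Cn$ vertices at time $\sigma$. This proves (iii). ∎

### 5.4 Time spent at a given degree

Put
$$f_k(V)=\int_1^\infty\mathbb P\big(\mathrm{Poisson}((v-1)V)=k\big)\frac{dv}{v^2}=\int_0^\infty\frac{V}{(V+m)^2}\,\frac{e^{-m}m^k}{k!}\,dm.$$
Thus $\pi_k$ is the mean of $f_k$ over the typical cell. Also $\xi^{-1}\le f_k(\xi V)/f_k(V)\le\xi$ for $\xi\ge1$.

**Lemma 13.** *Fix $0<V\le W$ and $1\le k\le A$. Let $(D_v)_{v\ge1}$ be a counting process with deterministic initial value $D_1$ and predictable intensity $\mu$, where*
$$V\min\Big(1,\frac{A}{2^dWv}\Big)\le\mu(v)\le V.$$
*Put $I_k=\mathbb E\int_1^\infty\mathbf 1\{D_v=k\}v^{-2}dv$.*

*(i) $I_k\le C(1+W+D_1^2)/k^2$ and $\sum_{j\ge k}I_j\le C(1+W+D_1^2)/k$.*

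*(ii) If $D_1=0$, then $|I_k-f_k(V)|\le C(1+W)^{3/2}V^{-1/2}/(kA)$.*

*(iii) If $D_1=0$ and $1\le V\le W\le K$, then $I_k\ge c(K)/k^2$.*

*Proof.* The process leaves state $k$ at most once, so
$$\mathbb E\int\mathbf 1\{D_v=k\}\mu(v)\,dv\le1.$$
Hence any range of times contributes to $I_k$ at most a deterministic upper bound for $1/(\mu(v)v^2)$ on that range.

(i) Let $v_1=k/(10V)$. For $v\ge v_1$ we have $1/(\mu v^2)\le CW/k^2$. For $v\le v_1$, the increment of $D$ is dominated by a Poisson$(k/10)$ variable, so $\mathbb P(D_v\ge k)\le C(1+D_1^2)/k^2$. For the second bound, also use $\int_{v_1}^\infty v^{-2}dv=10V/k$.

(ii) The intensity equals $V$ up to time $v_0=A/(2^dW)$. Later times contribute at most $CW^2/(A^2V)$ to each of $I_k$ and $f_k(V)$. Take the geometric mean of this bound and the bound from (i), which also applies to $f_k$.

(iii) For $v\ge k$ we have $\mu(v)\ge k/(2^dKv)$. So $\mathbb P(D_{v_2}>k)\ge1/2$ for a suitable $v_2=C(K)k$. Finally, $I_k\ge\mathbb P(D_{v_2}>k)/(Vv_2^2)$. ∎

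Now let $s$ be uniform in $[1,2]$, and define
$$Y_k=\int_s^\infty\mathbf 1\{y\text{ has }k\text{ children at time }u\}\,\frac{du}{u^2}\le1.$$

**Proposition 14.** *There is $\beta'\in[0,1]$, independent of $k$, such that for $1\le k\le A$,*
$$\mathbb EY_k=\beta'\pi_k+O\Big(\frac{\beta'}{kA}+\frac{A^{-c}}{k^2}\Big),$$
$$\mathbb EY_k\ge\frac{c\beta'-CA^{-c}}{k^2},\qquad\sum_{j\ge k}\mathbb EY_j\le\frac{C(\beta'+A^{-c})}k.$$

*Proof. Step 1: conditioning at $\sigma$.* Let $R$ be the largest distance from $x$ to a point of $\mathcal C$. Put $V_\sigma=\sigma|\mathcal C|$ and $W_\sigma=\sigma R^d$, and let $D_1$ be the number of children of $y$ at time $\sigma$. The event
$$H=\{\sigma\le2A^6,\ W_\sigma\le Cn,\ D_1\le Cn\}$$
is determined at time $\sigma$ and contains $\mathcal G$.

On $H$, at each time $u>\sigma$, take the set of sites that would choose $y$ and enlarge it by $\mathcal C\cap B(x,\ell(u)/2)$. Count the arrivals in the enlarged set, starting from $D_1$. By convexity,
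$$|\mathcal C\cap B(x,r)|\ge|\mathcal C|\min(1,(r/R)^d).$$
So, in the time variable $v=u/\sigma$ and conditionally on the history at $\sigma$, this count satisfies the hypothesis of Lemma 13 with $V_\sigma$ and $W_\sigma$.

On $\mathcal G$, the count equals the number of children of $y$ up to time $t_+$. By Proposition 12(iii), times before $\sigma$ contribute at most $C\delta\,\mathbf 1\{k\le Cn\}$ to $Y_k$. The event $\mathcal G^c$ and the times after $t_+$ contribute $O(A^{-4})$. Therefore
$$\mathbb EY_k=\mathbb E[\sigma^{-1}I_k;H]+O(A^{-c}k^{-2}),\qquad I_k\le Cn^2k^{-2}\ \text{ on }H.\tag{8}$$

*Step 2: predicting $T$.* Among the vertices born by time $\delta$ in $B(x,\ell(\delta^2))$, let $w^\circ$ be the nearest of those with the lowest level. Put $T^\circ=\theta(\|w^\circ-x\|)$, with $T^\circ=0$ if there are no such vertices. This variable is determined at time $\delta$ and is independent of $s$.

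On $\mathcal G$, let $i$ be the least index with $\rho_i<\ell(\delta^2)$. Then $i\le h-1$. By Lemma 11(i), $w_i$ is born before $C\delta^2<\delta$, so $w^\circ=w_i$. Each of the following two conditions forces $i=h-1$, and hence $T=T^\circ$.

- If $T\le1/\delta$, then $\rho_{h-2}\ge\varrho/(2\varepsilon)\ge\ell(\delta^2)$.
- If $T^\circ\ge(1+\delta)s$, then $w^\circ$ has rank less than $A$ from $y$, so $h\le i+1$.

Define
$$E=\{(1+\delta)s\le T^\circ\le1/\delta\},\qquad\sigma^\circ=(1+\delta)T^\circ,\qquad\beta'=\mathbb E[1/\sigma^\circ;E].$$
On $\mathcal G\setminus E$, either $\sigma>1/\delta$ or $T^\circ/(1+\delta)<s<(1+\delta)T^\circ$. The latter event has probability $O(\delta)$. So $H\setminus E$ contributes $O(A^{-c}k^{-2})$ to (8).

*Step 3: identifying the cell.* On $E$, let $\mathcal C^\circ$ be the Voronoi cell of $x$ among the Poisson points born in $(\delta,\sigma^\circ]$. We compute it in a Poisson process on $\mathbb R^d$ that agrees with $\Pi$ on a large ball around $x$. Given $s$ and the history at time $\delta$, it is a typical Poisson–Voronoi cell of intensity $\sigma^\circ-\delta=(1-O(\delta))\sigma^\circ$.

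On $\mathcal G\cap E$, Proposition 12 gives $\sigma=\sigma^\circ$. It also gives $\mathcal C=\mathcal C^\circ$ and $D_1=0$, unless the ball of volume $Cn/T^\circ$ around $x$ contains a vertex other than $y$ born by time $\delta$ or during $((1-\delta)T^\circ,\sigma^\circ]$. This exception has probability $O(n\delta)$.

For the unit-intensity typical cell, let $W$ be the volume of the smallest enclosing ball centred at the nucleus. It has all moments, because a cell that reaches distance $r$ leaves one of boundedly many balls of radius $cr$ empty. The inscribed ball shows that $2^dV$ dominates a unit exponential variable, so $\mathbb EV^{-3/4}<\infty$. By Hölder's inequality, $(1+W)^{3/2}V^{-1/2}$ is integrable.

We may now average Lemma 13 over $\mathcal C^\circ$. By (8), the bound $f_k(V)\le C(1+W)/k^2$ and Cauchy–Schwarz, the exceptional events cost $O(A^{-c}k^{-2})$. The factor $1-O(\delta)$ in the intensity costs the same.

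Part (ii) of that lemma gives the first assertion. Part (iii) gives the second, because $\mathbb EV=1$ implies $\mathbb P(1\le V\le W\le K)>0$ for some $K$. The third follows from the same steps with "at least $k$ children" and the second bound of part (i). ∎

### 5.5 Proof of parts 3 and 4

Let $\mathbb E_i$ refer to the torus of volume $2^i$. Rescaling the birth times in $[2^i,2^{i+1}]$ to $[1,2]$ and using Mecke's formula gives
$$\sum_{i<m}\mathbb E_iY_k=\int_1^{2^m}\frac{\mathbb EN_k(u)}{u^2}\,du+O(1)=(q_k\log2+o(1))\,m.$$
The $O(1)$ accounts for vertices born before time $1$ and for times after $2^m$. The same identity holds for the tails.

Let $\beta\log2$ be a subsequential Cesàro limit of $\beta'$ over these tori. For $1\le k\le A$, Proposition 14 yields
$$q_k=\beta\pi_k+O\Big(\frac\beta{kA}+\frac{A^{-c}}{k^2}\Big),\qquad q_k\ge\frac{c\beta-CA^{-c}}{k^2},\qquad Q_k\le\frac{C(\beta+A^{-c})}k.\tag{9}$$

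Since $\mathbb EV=1$, Jensen's inequality under the $V$-biased law gives $\pi_k\ge(\mathbb EV^2+k+1)^{-2}$. In the other direction, $\pi_1\le\mathbb EZ_2^{-1}=1$, and for $k\ge2$,
$$\pi_k\le\mathbb EZ_{k+1}^{-2}=\frac1{k(k-1)}.$$
Hence $\pi_k\asymp k^{-2}$ and $\pi_k=k^{-2}(1+O(1/k))$.

It remains to determine $\beta$, which we do by counting edges. By (9),
$$\sum_{k\le A}kq_k=\beta(\log A+O(1))+O(A^{-c}\log A).$$
The left side is at most $1$, so $\beta\le C/\log A$. For $K\ge1$, the tail bound in (9) and part 2 give
$$\sum_{k>A}kq_k\le KA\,Q_{\lfloor A\rfloor}+\sum_{k>KA}kq_k\le\frac{CK}{\log A}+Ce^{-cK}.$$
Take $K=C\log\log A$ and use $\sum kq_k=1$. We obtain
$$\beta=\frac1{\log A}\Big(1+O\Big(\frac{\log\log A}{\log A}\Big)\Big).$$
Together with (9), this proves part 3.

Finally, let $k\to\infty$ with $k/A\to0$. Sum the first formula of (9) over $k<j\le A$, and bound the remaining tail by the third. This gives
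$$Q_{k+1}=\frac\beta k+O\Big(\frac\beta{k^2}+\frac{\beta\log(A/k)}A+\frac{A^{-c}}k\Big)\sim\frac\beta k.$$
Since $q_k\sim\beta/k^2$, part 4 follows. This completes the proof of Theorem 1. ∎
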